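\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\allowdisplaybreaks
\begin{document}

\title{Study of the $S$-$D$ composition of the higher $\omega$ mesons and the $\omega$-like states $X(2240)$ and $Y(2119)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\omega$-like structures near 2.2 GeV have been interpreted as $\omega(4S)$, as $\omega(3D)$, as their interference, and as their mixture. The decay widths behind these assignments depend strongly on the nodes of the assumed wave functions. We derive a criterion that holds for all radial wave functions. In the quark pair creation model, we construct two combinations $\mathcal S$ and $\mathcal D$ of the $\omega f_2(1270)$ or $\rho a_2(1320)$ amplitudes, with fixed numerical coefficients, which receive only the $^3S_1$ and only the $^3D_1$ component, respectively. Both are the same linear functional of the corresponding radial function, so a single resonance measures the mixing angle through $\tan\theta=\eta\,\mathcal D/\mathcal S$, where $\eta=1$ for equal radial shapes. For oscillator states of a common radius, we obtain $\eta$ in closed form for every radial excitation and express it through the amplitudes themselves. For the $4S$-$3D$ pair we prove $0.826<\eta<0.953$ in a window of radii and momenta covering $Y(2119)$ and $X(2240)$, which limits the resulting uncertainty of $\theta$ to $2.1^\circ$. The required amplitudes remain to be measured.
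\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The $\omega$ meson family starts with the well-measured $\omega(782)$, but its members above 2 GeV are still unsettled. There the $S$-wave and $D$-wave excitations come in close pairs with the same $J^{PC}=1^{--}$, and a mass measurement cannot tell them apart.

An example is $X(2240)$, observed by BESIII in $e^+e^-\to K^+K^-$ \cite{BESKK}. Pang {\it et al.} \cite{Pang} studied it together with the other $\omega$ states, using Regge trajectories and the quark pair creation (QPC) model. They found both $\omega(4S)$ and $\omega(3D)$ acceptable, and proposed the $\rho a_2(1320)$ and $\rho a_1(1260)$ branching ratios as a test. These ratios are sensitive to the oscillator radius $R$. For instance, their $\omega(4S)\to\rho a_2(1320)$ branching ratio ranges from 0.094 to 0.42. A similar ambiguity between $\omega(3S)$ and $\omega(2D)$ remained for $\omega(1960)$.

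Later data have added further possibilities. BaBar found evidence for an isovector state at the mass of $X(2240)$ \cite{BaBar}. The structures in $\omega\eta$, $\omega\pi^0\pi^0$, and $b_1(1235)\pi$ were described by the interference of unmixed $\omega(4S)$ and $\omega(3D)$ states \cite{Zhou,Wu}. The $Y(2119)$ seen in $\rho\pi$ and $\rho(1450)\pi$ \cite{BES3pi} was instead explained by $4S$-$3D$ mixing, with $\theta=-(31.1^{+2.1}_{-3.1})^\circ$ \cite{Bai}. The size of this angle is inferred from the difference between the observed mass and the masses of one potential model \cite{WangMGI}. Reference \cite{Review} reviews these developments.

The closest results that are independent of wave functions come from the factorization of spin and space. Burns, Close, and Thomas \cite{BCT} fixed the helicity pattern of $^3S_1\to{}^3P_2+{}^3S_1$, including the vanishing of the helicity-2 amplitude. Burns \cite{Burns1,Burns2} gave general recoupling coefficients. He also showed that $\tan^2\theta$ follows from a double ratio of $^3P_0+{}^3S_1$ amplitudes, if both mixed partners are observed at equal decay momenta. Related selection rules are known for heavy quarkonia \cite{Braaten}. In these approaches the spatial matrix elements of the $S$-wave and $D$-wave states are unrelated unknowns, so one state does not determine $\theta$. This matters for the $\omega$ family, since the partner of $Y(2119)$ is predicted to have a dielectron width of only about 0.02 eV \cite{Bai}.

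In this work we adopt the factorization idea and then relate the spatial matrix elements. In the vector-tensor channels, one combination of the $D$-wave matrix elements turns out to have exactly the same radial kernel as the $S$-wave one. To our knowledge this identity, Eq.~(\ref{main}), and the resulting determination of $\theta$ from one state are new. They use neither a calculated spectrum, nor the pair creation strength, nor a dielectron width.

Section~\ref{s2} gives selection rules for any decay into a ground-state vector meson. In Sec.~\ref{s3} we calculate the vector-tensor amplitudes, extract the mixing angle, and discuss the individual states. Section~\ref{s4} is a summary.

\section{Spin transfer analysis}\label{s2}

We describe the spins of a $q\bar q$ pair by a $2\times2$ matrix. The most general spin-triplet $1^{--}$ state with polarization $\bm\epsilon$ is $\bm\sigma\cdot\bm V(\bm r)$, where $V_a=\Psi_{al}\epsilon_l$ and
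\begin{equation}
\Psi_{al}=\frac{1}{\sqrt{4\pi}}\Big[\phi_S\,\delta_{al}+\frac{3}{\sqrt2}\,\phi_D\Big(\hat r_a\hat r_l-\frac{\delta_{al}}{3}\Big)\Big].\label{psi}
\end{equation}
The radial functions $\phi_S(r)$ and $\phi_D(r)$ are arbitrary. They may be complex, energy-dependent sums over several resonances. For a single state we write
\begin{equation}
\phi_S=u_S\cos\theta,\qquad \phi_D=u_D\sin\theta,\label{mix}
\end{equation}
with $u_{S,D}$ normalized and positive at large $r$.

Consider a decay into a $^3S_1$ meson and any recoiling system. We assume that this meson contains one of the initial constituents, and that the initial spins are spectators and are coupled nonrelativistically. These assumptions hold in the QPC, flux tube, and Cornell models \cite{Burns2}. Let $\bm v$ be the conjugated polarization vector of the meson. The amplitude is $\mathcal M=\epsilon_lv_c\mathcal M_{lc}$, with
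\begin{equation}
\mathcal M_{lc}=\int d^3r\,\Psi_{al}\,{\rm Tr}\,[\sigma_a\sigma_cW_1+\sigma_c\sigma_aW_2].\label{gen}
\end{equation}
The matrices $W_{1,2}(\bm r)$ belong to the two quark-line topologies. They contain the created pair and all final spatial functions, and do not depend on $l$ or $c$.

Now use $\sigma_a\sigma_c=\delta_{ac}+i\varepsilon_{acm}\sigma_m$. Since $\Psi_{al}$ is symmetric, the trace $\mathcal M_{ll}$ involves only $\Psi_{aa}\propto\phi_S$. The $\phi_S$ term of Eq.~(\ref{gen}) contains $\sigma_l\sigma_c$ and $\sigma_c\sigma_l$, which have no symmetric traceless part. We conclude the following.
\begin{itemize}
\item The trace of $\mathcal M_{lc}$ comes only from the $^3S_1$ component. Let $H_{mm'}$ be the amplitude in which the recoiling meson and the vector meson have spin projections $m$ and $m'$ on the decay axis. For a recoiling meson of natural parity $H_{01}=H_{0,-1}$, so every pure $^3D_1$ state obeys
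\begin{equation}
H_{00}+2H_{01}=0.\label{rule}
\end{equation}
\item The symmetric traceless part of $\mathcal M_{lc}$ comes only from the $^3D_1$ component. The helicity-2 rule of Ref.~\cite{BCT} is a special case. For a recoiling scalar, the two rules give the separation used in Ref.~\cite{Burns1}, with no assumption on the internal wave function of the scalar.
\item For $\rho\pi$ and $\omega\eta$, $\mathcal M_{lc}$ is purely antisymmetric. These channels have a single amplitude, to which both components contribute.
\end{itemize}

\section{Getting the mixing information}\label{s3}

To compare the sizes of the two components, we turn to $\omega f_2(1270)$ and $\rho a_2(1320)$ in the QPC model \cite{Micu,LeY}. The tensor meson is a $^3P_2$ state with momentum $P\bm n$, and its conjugated polarization tensor $t$ is symmetric and traceless. Put $\bm x=P\bm n/2$. If the initial quark has momentum $\bm p$, both final mesons have internal momentum $\bm q=\bm p-\bm x$, and the created quark has momentum $\bm k=\bm q-\bm x$.

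The final wave functions are $(\bm\sigma\cdot\bm v)g_V(q^2)$ and $(\bm\sigma t\bm q)g_T(q^2)$, with arbitrary $g_V$ and $g_T$. The pair creation vertex is $\bm\sigma\cdot\bm k$. With $g=g_Vg_T$, the trace of the four spin matrices gives
\begin{equation}
\mathcal M=\int d^3p\;g(q^2)\,\Lambda(\tilde{\bm V}(\bm p),\bm k,\bm q),\label{amp}
\end{equation}
where $\tilde{\bm V}$ is the Fourier transform of $\bm V$, and
\begin{align}
\Lambda(\bm A,\bm B,\bm C)={}&(\bm At\bm C)(\bm v\cdot\bm B)-(\bm vt\bm C)(\bm A\cdot\bm B)\nonumber\\
&+(\bm Bt\bm C)(\bm v\cdot\bm A).
\end{align}
The second topology gives the same integral after $\bm p\to-\bm p$. We omit the strength $\gamma$ and the flavor and normalization factors, which are common to all amplitudes of a channel.

The form $\Lambda$ is symmetric in $\bm A$ and $\bm B$. Summed over an orthonormal basis $\bm e_i$, it satisfies
\begin{equation}
\Lambda(\bm A,\bm e_i,\bm e_i)=0,\qquad \Lambda(\bm e_i,\bm e_i,\bm C)=-\bm vt\bm C.\label{lam}
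\end{equation}
By the first relation, terms proportional to $\delta_{ij}$ in $T_{a,ij}=\int d^3p\,g\,\tilde V_ak_iq_j$ do not contribute. Equality up to such terms is denoted by $\doteq$.

Let $G(r)=(2\pi)^{-3/2}\int d^3q\,e^{-i\bm q\cdot\bm r}g$, and define $G_1=xG'$ and $G_2=G''-G'/r$. The replacement $\bm q\to i\nabla$ gives
\begin{equation}
T_{a,ij}\doteq-\int d^3r\,V_a\,e^{-i\bm x\cdot\bm r}(G_2\hat r_i+iG_1n_i)\,\hat r_j.\label{T}
\end{equation}

The amplitude can be expanded as $\mathcal M=\sum_ic_iI_i$, with
\begin{gather}
I_1=\bm\epsilon t\bm v,\quad I_2=(\bm\epsilon t\bm n)(\bm v\cdot\bm n),\quad I_3=(\bm vt\bm n)(\bm\epsilon\cdot\bm n),\nonumber\\
I_4=(\bm nt\bm n)(\bm\epsilon\cdot\bm v),\quad I_5=(\bm nt\bm n)(\bm\epsilon\cdot\bm n)(\bm v\cdot\bm n).
\end{gather}
Inserting the standard spherical polarizations, we obtain the five independent amplitudes
\begin{gather}
H_{00}=\frac{2}{\sqrt6}\sum_ic_i,\quad H_{01}=\frac{2c_4-c_1}{\sqrt6},\quad H_{2,-1}=-c_1,\nonumber\\
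H_{10}=\frac{c_1+c_2}{\sqrt2},\qquad H_{1,-1}=-\frac{c_1+c_3}{\sqrt2}.\label{H}
\end{gather}

\subsection{The $S$-wave component}

Write $\bm\zeta=r\bm x$. The angular average of $e^{-i\bm\zeta\cdot\hat{\bm r}}$ is the spherical Bessel function $j_0(\zeta)$. Each additional factor $\hat r_i$ acts as $i\partial/\partial\zeta_i$, and
\begin{equation}
\frac{\partial}{\partial\zeta_i}\frac{j_l}{\zeta^l}=-\zeta_i\frac{j_{l+1}}{\zeta^{l+1}}.\label{bes}
\end{equation}
The $\phi_S$ part of Eq.~(\ref{T}) is therefore $T_{a,ij}\doteq s\,\epsilon_an_in_j$. Here $s=\mathcal L[\phi_S]$, with
\begin{equation}
\mathcal L[\phi]=\sqrt{4\pi}\int_0^\infty\! r^2dr\,\phi\,[G_2\,j_2(xr)-G_1\,j_1(xr)].\label{L}
\end{equation}
It contributes $sK$ to $\mathcal M$, where $K=\Lambda(\bm\epsilon,\bm n,\bm n)=I_2-I_3+I_4$. Thus $H_{00}:H_{01}:H_{10}:H_{1,-1}:H_{2,-1}=2:2:\sqrt3:\sqrt3:0$, in agreement with Table III of Ref.~\cite{BCT}.

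\subsection{The $D$-wave component}

The $\phi_D$ part of $V_a$ is proportional to $\hat{\bm r}Q\hat{\bm r}$, where for each $a$
\begin{equation}
Q_{ij}=\tfrac12(\delta_{ai}\epsilon_j+\delta_{aj}\epsilon_i)-\tfrac13\delta_{ij}\epsilon_a .
\end{equation}
The angular average of $(\hat{\bm r}Q\hat{\bm r})e^{-i\bm\zeta\cdot\hat{\bm r}}$ is $-(\bm\zeta Q\bm\zeta)j_2/\zeta^2$. Differentiating it with Eq.~(\ref{bes}), we get
\begin{align}
T_{a,ij}\doteq{}&d_0Q_{ij}+d_1(Q\bm n)_in_j+d_2n_i(Q\bm n)_j\nonumber\\
&+d_3(\bm nQ\bm n)n_in_j,\label{TD}
\end{align}
with
\begin{align}
d_0&=-2\langle G_2j_2/\zeta^2\rangle,& d_2&=d_1-2\langle G_1j_2/\zeta\rangle,\nonumber\\
d_1&=2\langle G_2j_3/\zeta\rangle,& d_3&=\langle G_1j_3-G_2j_4\rangle,
\end{align}
and $\langle F\rangle=(3/\sqrt2)\sqrt{4\pi}\int r^2dr\,\phi_DF$.

The recurrences $7j_3/\zeta-j_4=j_2$ and $5j_2/\zeta-j_3=j_1$ now give
\begin{equation}
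E\equiv d_1+\tfrac52d_2+d_3=\langle G_2j_2-G_1j_1\rangle=\frac{3}{\sqrt2}\mathcal L[\phi_D].\label{E}
\end{equation}
This combination has precisely the kernel of Eq.~(\ref{L}).

It remains to express $E$ through observables. By Eq.~(\ref{lam}), the four structures in Eq.~(\ref{TD}) contribute to $\mathcal M$ the terms
\begin{gather*}
-\tfrac12I_1,\qquad \tfrac16K-\tfrac12I_3,\\
I_2-\tfrac12I_1-\tfrac13K,\qquad 2I_5-I_3-\tfrac13K,
\end{gather*}
respectively. Adding the $S$-wave term, we have
\begin{gather}
c_1=-\tfrac12(d_0+d_2),\quad c_2=c_4+d_2,\quad c_5=2d_3,\nonumber\\
c_3=-c_4-\tfrac12d_1-d_3,\nonumber\\
c_4=s+\tfrac16d_1-\tfrac13d_2-\tfrac13d_3.
\end{gather}
This linear system is invertible:
\begin{gather}
s=c_4+\tfrac13(c_2+c_3+c_5),\quad d_0=c_4-2c_1-c_2,\nonumber\\
d_1=-2(c_3+c_4)-c_5,\quad d_2=c_2-c_4,\quad d_3=\tfrac12c_5.\label{inv}
\end{gather}
In particular, $E=\frac12(5c_2-4c_3-9c_4-c_5)$.

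\subsection{The mixed states}

\subsubsection{Arbitrary wave functions}

Define
\begin{align}
\mathcal S&=\frac{H_{00}+2H_{01}}{\sqrt6},\\
\mathcal D&=2H_{10}+H_{1,-1}+\sqrt2H_{2,-1}-\frac{H_{00}+8H_{01}}{2\sqrt3}.
\end{align}
Equations (\ref{H}) and (\ref{inv}) show that $\mathcal S=s$ and $\mathcal D=\sqrt2E/3$. Together with Eq.~(\ref{E}), this is our main result:
\begin{equation}
\boxed{\ \mathcal S=\mathcal L[\phi_S],\qquad \mathcal D=\mathcal L[\phi_D].\ }\label{main}
\end{equation}
It holds at every momentum and for all initial and final radial functions.

Only the three partial waves with $L=2$ enter. Let $a_j$ be the $L=2$ amplitude with total final spin $j$, in the convention of Table III of Ref.~\cite{BCT}. Substitution gives
\begin{align}
\mathcal S&=(\sqrt3\,a_1+\sqrt5\,a_2+\sqrt7\,a_3)/\sqrt{30},\nonumber\\
\mathcal D&=-\frac{2}{\sqrt5}a_1-\frac{4}{\sqrt3}a_2+\sqrt{\frac{7}{60}}\,a_3.
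\end{align}

For the single state of Eq.~(\ref{mix}), and away from zeros of $\mathcal L[u_{S}]$ and $\mathcal L[u_{D}]$,
\begin{equation}
\tan\theta=\eta\,\frac{\mathcal D}{\mathcal S},\qquad \eta=\frac{\mathcal L[u_S]}{\mathcal L[u_D]}.\label{tan}
\end{equation}
If the radial shapes coincide, then $\eta=1$, whatever their nodes and whatever the final wave functions. Some information on the shapes is unavoidable when only one state is seen. Indeed, adding to $\phi_D$ a function orthogonal to the kernels of $d_0,\dots,d_3$ changes $\theta$ and leaves all amplitude ratios fixed.

\subsubsection{The $(N+1)S$-$ND$ oscillator pair}

We next calculate $\eta$ for the oscillator functions used in Ref.~\cite{Pang}, taking a common radius $R$ for the two components. The final mesons have radii $R_V$ and $R_T$. Define
\begin{equation}
b^2=R_V^2+R_T^2,\quad \lambda=\frac{b^2}{R^2},\quad \bm z=b\bm x,\quad y=z^2 ,
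\end{equation}
and measure momenta in units of $1/b$. From here on, a prime means $d/d\tau$ with $\tau=y/2$.

Consider the transform $F(\bm z)=\int d^3p\,\tilde\psi(\bm p)e^{-(\bm p-\bm z)^2/2}$. The insertion of $k_iq_j$ becomes $(\partial_i-z_i)\partial_jF$, up to a $\delta_{ij}$ term. For $F=f(\tau)$ and $F=(\bm zQ\bm z)w(\tau)$, this gives
\begin{gather}
s=y(f''-f'),\quad d_0=2w,\quad d_1=2yw',\nonumber\\
d_2=2y(w'-w),\quad d_3=y^2(w''-w').\label{dw}
\end{gather}

Under the transform, $\bm p\to\bm z+\bm\partial$ and $\bm\partial_p\to\bm\partial$. The lowering and raising operators $\bm p\pm\lambda\bm\partial_p$ become
\begin{equation}
\bm B=\bm z+(1+\lambda)\bm\partial,\qquad \bm B^\dagger=\bm z+(1-\lambda)\bm\partial,
\end{equation}
with $[B_i,B_j^\dagger]=2\lambda\delta_{ij}$. The ground state becomes $F_0=e^{-a\tau}$, where $a=1/(1+\lambda)$. The $(N+1)S$ and $ND$ states are
\begin{align}
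\Phi&=(\bm B^{\dagger2})^NF_0\equiv f,\nonumber\\
\Phi_{il}&=(B^\dagger_iB^\dagger_l-\tfrac13\delta_{il}\bm B^{\dagger2})(\bm B^{\dagger2})^{N-1}F_0\nonumber\\
&\equiv(z_iz_l-\tfrac13\delta_{il}y)\,w .\label{states}
\end{align}

With canonically normalized oscillator operators, the squared norms of the states behind $\Phi$ and $\Phi_{il}\epsilon_l$ are $(2N)!!(2N+1)!!$ and $\frac29(2N-2)!!(2N+3)!!$. The ratio of the second to the first is $(2N+3)/(9N)$. Hence
\begin{equation}
\eta=\frac{s}{\sqrt\nu\,E},\qquad \nu=\frac{2N}{2N+3},\label{etas}
\end{equation}
where $s$ and $E$ are evaluated with the $f$ and $w$ of Eq.~(\ref{states}).

The operator $\bm B$ differentiates polynomials in $\bm B^\dagger$. It follows that
\begin{equation}
B^\dagger_l\Phi_{il}=\tfrac23B^\dagger_i\Phi,\qquad \nu B_l\Phi_{il}=\tfrac23B_i\Phi .
\end{equation}
We also have $z_l\Phi_{il}=\frac23ywz_i$ and $\partial_l\Phi_{il}=\frac23Uz_i$, with $U=5w+yw'$. The two identities then read
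\begin{align}
f+(1-\lambda)f'&=yw+(1-\lambda)U,\nonumber\\
f+(1+\lambda)f'&=\nu\,[yw+(1+\lambda)U].
\end{align}
Their difference is
\begin{equation}
f'=\frac{(4N+3)U-3(U+yw)/\lambda}{2(2N+3)}.
\end{equation}

Apply $y(d/d\tau-1)$ to this equation. By Eq.~(\ref{dw}), $y(U'-U)=E$ and $(yw)'-yw=d_0+d_2/2$. Equation (\ref{etas}) becomes
\begin{equation}
\eta=\frac{4N+3-3(1+J)/\lambda}{2\sqrt{2N(2N+3)}},\quad J=\frac{y(d_0+d_2/2)}{E}.\label{eta}
\end{equation}

The radii can now be eliminated. Equation (\ref{dw}) gives
\begin{equation}
y=(d_1-d_2)/d_0.\label{y}
\end{equation}
The eigenvalue equation $\bm B^\dagger\!\cdot\bm B\,\Phi_{il}=4N\lambda\Phi_{il}$ reads
\begin{equation*}
(y+7)w+2yw'+(1-\lambda^2)(7w'+yw'')=(4N+3)\lambda w.
\end{equation*}
Multiplication by $2y$ turns it into
\begin{align}
&(\lambda^2-1)[(7+y)d_1+2d_3]+(4N+3)\,yd_0\lambda\nonumber\\
&\qquad=y\,[(y+7)d_0+2d_1].\label{quad}
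\end{align}
Equations (\ref{eta})--(\ref{quad}) depend only on ratios of the $d_i$, and these are observable through Eq.~(\ref{inv}). For a given $N$ and generic amplitudes, one channel therefore fixes $\theta$ with no adjustable parameter, up to the choice of a positive root of the quadratic equation (\ref{quad}).

\subsubsection{The $4S$-$3D$ pair}

For $N=3$ the factor $\eta$ varies so little that the radii need not be extracted. Put $\mu=\lambda-1/\lambda$. Moving $F_0$ to the left turns $\bm B^\dagger$ into $2\lambda a(\bm z-\mu\bm\partial/2)$. Up to a common constant, this gives
\begin{align}
f&=F_0\,(y^3-\tfrac{21}{2}\mu y^2+\tfrac{105}{4}\mu^2y-\tfrac{105}{8}\mu^3),\nonumber\\
w&=F_0\,\mu^2h,\qquad h=\xi^2-9\xi+\tfrac{63}{4},\label{fw}
\end{align}
where $\xi=y/\mu$. With $\ell=18-4\xi$, Eq.~(\ref{dw}) yields $E=-y\mu F_0C$ and $J=-A/C$, where
\begin{align}
A={}&[2-(1+a)y]\mu h-y\ell,\nonumber\\
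C={}&126-36\xi-(1+2a)y\ell\nonumber\\
&+[5+7a-a(1+a)y]\mu h.
\end{align}

Consider the window
\begin{equation}
1.4\le\lambda\le2,\qquad 0<y\le1.3.\label{win}
\end{equation}
In it, $0.685<\mu\le1.5$, $a\mu\ge2/7$, $\xi<1.9$, $(1+a)y<2$, and $(1+2a)y<2.39$. The functions $h$ and $\ell$ are positive and decreasing in $\xi$, with $2.26<h\le15.75$. Therefore
\begin{equation}
C\ge82.9-26.5\,\xi+5(1+a)\mu h>32+5\mu h.\label{C}
\end{equation}
Since $A\le2\mu h$ and $\mu h<24$, we get $C-3A>32-\mu h>0$. Since $A\ge-1.3\,\ell$ and $5(1+a)\mu>4.85$, we also get
\begin{equation}
C+3A>12.7-10.9\,\xi+4.85\,h .
\end{equation}
The right-hand side decreases with $\xi$ and is still positive at $\xi=1.9$. Thus $|J|<1/3$, and Eq.~(\ref{eta}) gives
\begin{equation}
0.826<\eta<0.953 .\label{bound}
\end{equation}

Equations (\ref{C}) and (\ref{bound}) also show that neither $\mathcal L[u_S]$ nor $\mathcal L[u_D]$ has a zero in the window. There, $\mathcal D$ vanishes if and only if the state is pure $4S$, and $\mathcal S$ vanishes if and only if it is pure $3D$. Because $|d\theta|\le\frac12|d\ln\eta|$, the formula
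\begin{equation}
\theta=\arctan(0.887\,\mathcal D/\mathcal S)\label{simple}
\end{equation}
is accurate to $2.1^\circ$ throughout the window, for any mixing angle.

To convert the window into physical units, we take $R_V=3.6$ GeV$^{-1}$ and $R_T=3.8$ GeV$^{-1}$ as representative radii matched to quark-model sizes (cf.\ Ref.~\cite{CS}). It then covers $R=3.71$--$4.42$ GeV$^{-1}$ and $P\le0.435$ GeV. This includes the range $R=4.1$--$4.4$ GeV$^{-1}$ adopted for $\omega(3D)$ in Ref.~\cite{Pang}. Outside the window, Eq.~(\ref{eta}) should be used.

\subsection{The $\omega$-like states}

\subsubsection{$X(2240)$}

At the nominal masses, $X(2240)\to\omega f_2$ has $P=0.43$ GeV and $X(2240)\to\rho a_2$ has $P=0.39$ GeV. Both lie in the window. The two assignments left open in Ref.~\cite{Pang} become
\begin{equation}
\omega(4S):\ \mathcal D=0,\qquad \omega(3D):\ \mathcal S=0,
\end{equation}
and these conditions hold for any radial functions. Table~\ref{tab} gives an example obtained by direct substitution of Eq.~(\ref{fw}). If $X(2240)$ is instead isovector \cite{BaBar}, the same formulas apply to its $\rho f_2$ and $\omega a_2$ decays.

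\begin{table}[t]
\caption{The $\omega f_2$ amplitudes of pure states at $\lambda=1.5$ and $y=1.27$, corresponding to $X(2240)$, in a common arbitrary unit. Here $\eta=0.857$, in agreement with Eq.~(\ref{eta}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrrrrr}
&$H_{00}$&$H_{01}$&$H_{10}$&$H_{1,-1}$&$H_{2,-1}$&$\mathcal S$&$\mathcal D$\\\hline
$4S$&$-42.1$&$-42.1$&$-36.5$&$-36.5$&$0$&$-51.6$&$0$\\
$3D$&$42.5$&$-21.2$&$-35.0$&$9.6$&$-25.9$&$0$&$-60.2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{$Y(2119)$ and its partner}

For $Y(2119)\to\omega f_2$ we have $P=0.25$ GeV. The range $28.0^\circ\le|\theta|\le33.2^\circ$ of Ref.~\cite{Bai}, combined with Eq.~(\ref{bound}), requires
\begin{equation}
0.55<|\mathcal D/\mathcal S|<0.80 .
\end{equation}
We quote the modulus because the sign of $\theta$ depends on phase conventions. This tests the proposed angle without the calculated masses from which it was inferred, and without observing the partner.

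Equation (\ref{main}) is linear, so it also applies to the coherent $q\bar q$ amplitude at each $e^+e^-$ energy. If $\omega(4S)$ and $\omega(3D)$ only interfere \cite{Zhou,Wu}, then $\mathcal S$ has no $3D$ pole and $\mathcal D$ has no $4S$ pole. If they mix \cite{Bai}, each pole generically appears in both. This distinction needs no oscillator approximation.

If both partners are seen, let $r_1$ and $r_2$ be their values of $\mathcal D/\mathcal S$ at the same $P$. Then $r_1=\tan\theta/\eta$ and $r_2=-\cot\theta/\eta$, so that
\begin{equation}
\tan^2\theta=-r_1/r_2,\qquad \eta^2=-1/(r_1r_2).
\end{equation}
The first relation is the double ratio of Ref.~\cite{Burns1}, carried over to the tensor channel. The second measures $\eta$ and so checks Eq.~(\ref{bound}). If the $f_2$ wave function is taken to be fixed across its line shape, equal momenta can be selected through the $\pi\pi$ mass. For partners at 2119 and 2340 MeV \cite{Bai}, $P=0.43$ GeV corresponds to $m_{\pi\pi}=1.15$ and $1.38$ GeV.

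\subsubsection{$\omega(1960)$ and the higher states}

The state $\omega(1960)$ lies below the nominal $\omega f_2$ threshold, but Sec.~\ref{s2} applies to its direct decay into $\omega$ and a scalar $\pi\pi$ system. There $\omega(3S)$ decays only with $L=0$ and $\omega(2D)$ only with $L=2$. For $\omega(2205)$, $\omega(2290)$, and $\omega(2330)$, Eq.~(\ref{eta}) applies with $N=3$. The predicted $\omega(5S)$ and $\omega(4D)$ correspond to $N=4$.

\section{Summary}\label{s4}

Previous assignments of the higher $\omega$ states rest on calculated masses and on widths that are sensitive to radial nodes. Within the same decay model, we have shown that the combinations $\mathcal S$ and $\mathcal D$ separate the two orbital components exactly and probe them with the same kernel. This distinguishes $\omega(4S)$ from $\omega(3D)$, and interference from mixing, without choosing radial functions. For an oscillator pair, it determines the mixing angle from one channel of one resonance.

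The results have different ranges of validity. Equation (\ref{rule}) needs only a spin-triplet $q\bar q$ state, spectator spins, and a pure $^3S_1$ daughter. Equation (\ref{main}) also uses the QPC vertex and a pure $^3P_2$ tensor meson. Equations (\ref{eta})--(\ref{simple}) further assume oscillator functions with a common initial radius. The $2.1^\circ$ bound is the uncertainty within that ansatz. It does not include relativistic spin rotations, final-state interactions, or hybrid admixtures.

We have not decided the identity of $X(2240)$ or $Y(2119)$, since we know of no measurement of the required amplitudes. BESIII has measured $e^+e^-\to\omega\pi^+\pi^-$ in this energy region \cite{BESwpp}. What is needed is a partial wave analysis that separates $\omega f_2$ from $b_1\pi$ and leaves its five amplitudes free at each energy. This may require a large sample for $Y(2119)$, whose $\omega f_2$ width is predicted to be only about 0.4 MeV \cite{Bai}.

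\begin{thebibliography}{99}
\bibitem{BESKK} M.~Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 99}, 032001 (2019).
\bibitem{Pang} C.~Q.~Pang, Y.~R.~Wang, J.~F.~Hu, T.~J.~Zhang, and X.~Liu, Phys. Rev. D {\bf 101}, 074022 (2020), arXiv:1910.12408.
\bibitem{BaBar} J.~P.~Lees {\it et al.} (BaBar Collaboration), Phys. Rev. D {\bf 101}, 012011 (2020).
\bibitem{Zhou} Q.~S.~Zhou, J.~Z.~Wang, and X.~Liu, Phys. Rev. D {\bf 106}, 034010 (2022).
\bibitem{Wu} Z.~Y.~Wu, Z.~Y.~Bai, and L.~M.~Wang, arXiv:2511.06664.
\bibitem{BES3pi} M.~Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 110}, 032005 (2024).
\bibitem{Bai} Z.~Y.~Bai, Q.~S.~Zhou, and X.~Liu, arXiv:2502.05754.
\bibitem{WangMGI} J.~Z.~Wang, L.~M.~Wang, X.~Liu, and T.~Matsuki, Phys. Rev. D {\bf 104}, 054045 (2021).
\bibitem{Review} Z.~Y.~Bai, D.~Y.~Chen, Q.~Huang, X.~Liu, S.~Q.~Luo, and J.~Z.~Wang, arXiv:2602.19887.
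\bibitem{BCT} T.~J.~Burns, F.~E.~Close, and C.~E.~Thomas, Phys. Rev. D {\bf 77}, 034008 (2008), arXiv:0709.1816.
\bibitem{Burns1} T.~J.~Burns, arXiv:1311.3583.
\bibitem{Burns2} T.~J.~Burns, Phys. Rev. D {\bf 90}, 034009 (2014), arXiv:1403.7538.
\bibitem{Braaten} E.~Braaten and R.~Bruschini, arXiv:2403.12868.
\bibitem{Micu} L.~Micu, Nucl. Phys. {\bf B10}, 521 (1969).
\bibitem{LeY} A.~Le Yaouanc, L.~Oliver, O.~P\`ene, and J.~C.~Raynal, Phys. Rev. D {\bf 8}, 2223 (1973).
\bibitem{CS} F.~E.~Close and E.~S.~Swanson, Phys. Rev. D {\bf 72}, 094004 (2005).
\bibitem{BESwpp} M.~Ablikim {\it et al.} (BESIII Collaboration), J. High Energy Phys. 01 (2023) 111; 03 (2023) 093(E).
\end{thebibliography}
\end{document}
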